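\documentclass[oneside, 12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm, amsmath, amssymb, bm}
\usepackage{enumitem}
\usepackage[numbers]{natbib}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=\upshape(\roman*), ref=\thetheorem.(\roman*)}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\PRA}{\mathsf{PRA}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\Ztwo}{\mathsf{Z}_2}
\newcommand{\gl}{\mathsf{GL}}
\newcommand{\QRC}{\mathsf{QRC_1}}
\newcommand{\QGL}{\mathsf{QGL}}
\newcommand{\QGLi}{\mathsf{QGL}_\infty}
\newcommand{\QSi}{\mathsf{QS}_\infty}
\newcommand{\QPL}{\mathsf{QPL}_{T,X}}
\newcommand{\True}{\mathsf{True}}
\newcommand{\Gref}{\Gamma_{\mathrm{ref}}}
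\newcommand{\Zero}{\mathit{Zero}}
\newcommand{\Succ}{\mathit{Succ}}
\newcommand{\Add}{\mathit{Add}}
\newcommand{\Mul}{\mathit{Mul}}
\newcommand{\subst}[2]{[#1 {\leftarrow} #2]}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\renewcommand{\vec}[1]{\bm{#1}}

\title{Solovay's theorems for the full\\ quantified modal language}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We prove both of Solovay's completeness theorems for the whole language of quantified modal logic. The box is read as provability in a sound, computably enumerable extension $T$ of second-order arithmetic, relative to an oracle for $\Pi^1_n$ truth with $n \geq 1$. The always provable sentences are exactly the theorems of $\QGLi$, which is quantified G\"odel--L\"ob logic with non-well-founded derivations. The always true sentences are obtained by adding reflection. Moreover, the sentences whose realizations are all provable in $T$ itself form a computably enumerable set. This is an escape from Vardanyan's theorem that does not restrict the modal language.

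  The oracle cannot be much weaker. If $\QGLi$ is sound for an oracle, then the Turing jump of that oracle computes $\Pi^1_1$ truth, and Vardanyan's theorem holds for provability relative to $\Pi^0_n$ truth for every $n$.
\end{abstract}

\textbf{Keywords:} Provability logic, quantified modal logic, arithmetical completeness, Vardanyan's theorem, non-well-founded derivations.

\section{Introduction}

We determine the quantified provability logic of provability relative to a sufficiently strong oracle. The model for such a result is Solovay's work on the propositional case \cite{Solovay1976}. There a \emph{realization} sends propositional variables to arithmetical sentences, commutes with the Boolean connectives, and sends $\Box$ to the provability predicate of Peano Arithmetic ($\PA$). By Solovay's first theorem, the formulas whose realizations are all provable in $\PA$ are the theorems of the logic $\gl$. By his second theorem, the formulas whose realizations are all true are those that follow from $\gl$ and the reflection scheme $\Box\varphi \to \varphi$. In particular, both sets are decidable.

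Once relation symbols and quantifiers are added, the known general results are negative. Montagna \cite{Montagna1984} showed that $\QGL$, the predicate version of $\gl$, is arithmetically incomplete. Artemov \cite{Artemov1985} showed that the always true sentences do not form an arithmetical set, and Vardanyan \cite{Vardanyan1986} that the always provable ones form a $\Pi^0_2$-complete set. Visser and de Jonge \cite{VisserDeJonge2006} extended Vardanyan's theorem to a wide class of theories.

Positive results have been obtained by giving up part of the language. Artemov and Japaridze \cite{ArtemovJaparidze1990} embedded finite Kripke models into arithmetic, which settles the one-variable fragment (see \cite{KogureKurahashi2026} for recent work on this method). Yavorsky \cite{Yavorsky2002} treated a box that binds all the variables in its scope. De Almeida Borges and Joosten \cite{BorgesJoosten2020}, looking for an escape from Vardanyan's theorem, introduced the decidable strictly positive calculus $\QRC$, and they later proved it arithmetically complete \cite{BorgesJoosten2023}. The work closest to ours is that of Japaridze, who also strengthened the theory. For $\Pi^0_1$-complete theories he showed that the valid formulas without nested boxes are computably enumerable (c.e.), as are those of the form $\Box^n\bot \to \varphi$ \cite{Japaridze1990}. Under a similar assumption he proved completeness for formulas with no quantifier inside a box \cite{Japaridze1991}.

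Here we keep the whole language and strengthen the theory further. Let $T$ be a sound c.e.\ extension of second-order arithmetic, and let $T^X$ be $T$ together with all the answers of an oracle $X$ for $\Pi^1_1$ truth. Read $\Box$ as the natural provability predicate of $T^X$, and let the modal quantifiers range over the natural numbers as usual. We prove the following (Theorems~\ref{thm:completeness} and~\ref{thm:ce}).
\begin{itemize}
  \item All realizations of $\varphi$ are provable in $T^X$ if and only if $\QGLi \vdash \varphi$. Here $\QGLi$ extends $\QGL$ by an infinitary form of L\"ob's rule: from $\Box\varphi_{n+1} \to \varphi_n$ for all $n$, infer $\varphi_0$.
  \item All realizations of $\varphi$ are true if and only if $\varphi$ follows from $\QGLi$ and the reflection scheme.
  \item The set of sentences whose realizations are all provable in $T$ is c.e.
\end{itemize}
The same holds for stronger oracles, such as $\Pi^1_n$ truth. The calculus $\QGLi$ was recently studied by Razumnyi and Shamkanov \cite{RazumnyiShamkanov2026}, who proved it complete for scattered topological spaces. Our first result gives it a provability semantics. For the related case of infinitary propositional modal logic, Mojtahedi, Pakhomov and Sold\`a \cite{MojtahediPakhomovSolda2026} have given upper and lower bounds on the provability logic, leaving open whether they meet.

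There is a price: the theory $T^X$ is not c.e., and $\QGLi$ turns out to be $\Sigma^1_1$-complete. Relative to the oracle, however, the situation is exactly that of Solovay, since a logic with a $\Pi^0_2(X)$ definition is decidable in $X$. We also show that little can be saved. The calculus $\QGLi$ is unsound for every oracle whose Turing jump does not compute $\Pi^1_1$ truth (Theorem~\ref{thm:optimal}). Furthermore, if the oracle is $\Pi^0_n$ truth, as in the usual reading of the reflection calculi \cite{Beklemishev2012}, then the set in the third item is $\Pi^0_2$-complete (Theorem~\ref{thm:vardanyan}). Thus Vardanyan's theorem holds at every level of the arithmetical hierarchy and fails at every level $\Pi^1_n$, $n \geq 1$, of the analytical one.

Our main tool is the consistency ordering, in which $\psi$ lies below $\varphi$ when $\varphi$ proves $\Diamond\psi$. It is familiar from ordinal analysis \cite{Beklemishev2004}. On the sentences of $\QGL$ it is not well-founded, and its well-founded part consists of the sentences consistent with $\QGLi$. We extend each such sentence to a maximal consistent set without raising its rank, and let a Solovay function move between these sets. A move at stage $s$ honors only the boxed formulas with code at most $s$, and it lowers the rank. Solovay functions that work with finite approximations in this way go back to Shavrukov \cite{Shavrukov1993} and Zambella \cite{Zambella1994} in the propositional setting. Our soundness proof adapts the argument of Pakhomov and Walsh \cite{PakhomovWalsh2021} against descending sequences in reflection hierarchies.

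\section{Quantified G\"odel--L\"ob logic with an infinitary rule}

We fix an arbitrary finite set of relation symbols, together with constants $c_0, c_1, \hdots$. There are no function symbols and no identity. Formulas are built from atomic formulas and $\bot$ using $\to$, $\forall$ and $\Box$. The other connectives, $\exists$ and $\Diamond$ are the usual abbreviations. We use lowercase Greek letters for modal formulas, and $\varphi\subst{x}{c}$ for the result of replacing the free occurrences of $x$ in $\varphi$ by $c$.

\begin{definition}
  The axioms of $\QGL$ are:
  \begin{enumerate}
    \item the axioms of classical predicate logic, for all formulas of the modal language;
    \item $\Box(\varphi \to \psi) \to (\Box\varphi \to \Box\psi)$;
    \item $\Box(\Box\varphi \to \varphi) \to \Box\varphi$.
  \end{enumerate}
  Its rules are modus ponens, generalization and necessitation.
\end{definition}

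Recall that $\QGL$ proves $\Box\varphi \to \Box\Box\varphi$ and $\Box\forall x\, \varphi \to \forall x\, \Box\varphi$, and that it admits generalization on constants. It also admits L\"ob's rule, which infers $\varphi$ from $\Box\varphi \to \varphi$. We now allow the formula in this rule to change at every step.

\begin{definition}
\label{def:calculi}
  Let $\varphi$ be a sentence.
  \begin{itemize}
    \item We write $\QGLi \vdash \varphi$ if there are sentences $\varphi_0, \varphi_1, \hdots$ such that $\varphi_0 = \varphi$ and $\QGL \vdash \Box\varphi_{n+1} \to \varphi_n$ for every $n$.
    \item A \emph{reflection sentence} is a finite conjunction of universal closures of formulas $\Box\psi \to \psi$ in which no constants occur.
    \item We write $\QSi \vdash \varphi$ if $\QGLi \vdash \rho \to \varphi$ for some reflection sentence $\rho$.
  \end{itemize}
\end{definition}

\begin{remark}
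  In \cite{RazumnyiShamkanov2026}, following \cite{Shamkanov2020}, $\QGLi$ is defined through possibly infinite derivation trees in which every infinite branch passes through necessitation infinitely often. The two definitions agree. A sequence as above yields such a tree by alternating modus ponens and necessitation. Conversely, by K\"onig's lemma such a tree has only finitely many applications of necessitation with exactly $n$ other applications between them and the root. We can take $\varphi_{n+1}$ to be the conjunction of the universal closures of their premises. Only Definition~\ref{def:calculi} is used below.
\end{remark}

\section{Ranks and worlds}
\label{sec:ranks}

This section contains the modal part of the completeness proof. We assign an ordinal to each sentence that is consistent with $\QGLi$, and then build maximal consistent sets that respect these ordinals.

\begin{definition}
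  Given sentences $\varphi$ and $\psi$, we write $\psi \prec \varphi$ if $\QGL \vdash \varphi \to \Diamond\psi$. We say that $\varphi$ is \emph{grounded} if no infinite $\prec$-descending sequence starts at $\varphi$. The \emph{rank} of a grounded sentence is
  \begin{equation*}
    |\varphi| := \sup\{|\psi| + 1 \mid \psi \prec \varphi\}.
  \end{equation*}
  If $\varphi$ is not grounded we set $|\varphi| := \infty$, which is larger than every ordinal.
\end{definition}

By contraposition, $\QGLi \vdash \varphi$ if and only if $\neg\varphi$ is not grounded. Note also that $\varphi$ is grounded if and only if every $\psi \prec \varphi$ is grounded.

\begin{lemma}
\label{lem:rank}
  Let $\varphi$, $\psi$ and $\forall x\, \delta$ be sentences.
  \begin{enumerate}
    \item If $\QGL \vdash \varphi \to \psi$, then $|\psi| \leq |\varphi|$. Grounded sentences are consistent with $\QGL$. \label{rank:monotone}
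    \item If $|\psi| < |\varphi|$, then there is $\chi \prec \varphi$ with $|\psi| \leq |\chi|$. \label{rank:below}
    \item $|\varphi \lor \psi| = \min\{|\varphi|, |\psi|\}$. \label{rank:or}
    \item If $c$ occurs in neither $\varphi$ nor $\delta$, then $|\varphi \land (\delta\subst{x}{c} \to \forall x\, \delta)| = |\varphi|$. \label{rank:witness}
  \end{enumerate}
\end{lemma}
\begin{proof}
  \hfill
  \begin{enumerate}
    \item Every $\chi \prec \psi$ satisfies $\chi \prec \varphi$. If $\varphi$ is inconsistent, then $\varphi \prec \varphi$.
    \item If $\varphi$ is grounded this holds by the definition of rank. Otherwise we take some $\chi \prec \varphi$ that is not grounded.
    \item The inequality $\leq$ follows from (i). Suppose that $|\varphi \lor \psi| < \min\{|\varphi|, |\psi|\}$, with $|\varphi \lor \psi|$ as small as possible. By (ii) there are $\varphi' \prec \varphi$ and $\psi' \prec \psi$, both of rank at least $|\varphi \lor \psi|$. Then $\varphi' \lor \psi' \prec \varphi \lor \psi$, and so
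    \begin{equation*}
      |\varphi' \lor \psi'| < |\varphi \lor \psi| \leq \min\{|\varphi'|, |\psi'|\}.
    \end{equation*}
    This contradicts minimality.
    \item Given a sentence $\chi$, let $\exists\chi$ be the result of replacing its constants by distinct fresh variables and taking the existential closure. Since $\QGL \vdash \chi \to \exists\chi$, we have $|\exists\chi| \leq |\chi|$. If $\chi' \prec \chi$, then $\exists\chi' \prec \chi$, and hence $\exists\chi' \prec \exists\chi$ by generalization on constants. A map that preserves $\prec$ cannot lower ranks, so $|\chi| = |\exists\chi|$. Finally, the operation $\exists$ sends the two sentences in the statement to equivalent sentences, because $c$ is fresh. \qedhere
  \end{enumerate}
\end{proof}

The next lemma explains our choice of oracle.

\begin{lemma}
\label{lem:complexity}
  Being grounded is a $\Pi^1_1$ property, and $|\varphi| \leq |\psi|$ is a $\Sigma^1_1$ relation.
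\end{lemma}
\begin{proof}
  The first claim holds because $\prec$ is c.e. Call a set $Y$ of pairs of sentences a \emph{simulation} if, whenever $\pair{\varphi}{\psi} \in Y$ and $\varphi' \prec \varphi$, there is $\psi' \prec \psi$ with $\pair{\varphi'}{\psi'} \in Y$. The relation $|\varphi| \leq |\psi|$ is a simulation: use Lemma~\ref{rank:below} if $\psi$ is grounded, and take an ungrounded $\psi'$ otherwise. Conversely, if $\pair{\varphi}{\psi}$ belongs to a simulation, then $|\varphi| \leq |\psi|$. This is trivial when $|\psi| = \infty$, and follows by induction on $|\psi|$ otherwise. Hence $|\varphi| \leq |\psi|$ holds if and only if some simulation contains $\pair{\varphi}{\psi}$.
\end{proof}

\begin{definition}
  A \emph{world} is a maximal $\QGL$-consistent set of sentences $w$ such that $\forall x\, \delta \in w$ whenever $\delta\subst{x}{c_n} \in w$ for all $n$. A world is \emph{grounded} if all of its members are, and it is \emph{reflexive} if $\Box\psi \in w$ implies $\psi \in w$.
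\end{definition}

Worlds are obtained by a Henkin construction that stays inside a prescribed set of sentences. We fix a primitive recursive enumeration $\psi_0, \psi_1, \hdots$ of all sentences, in increasing order of their codes.

\begin{definition}
\label{def:henkin}
  Given a set of sentences $\Gamma$ and a sentence $\varphi$, let $\chi_0 := \varphi$ and proceed as follows.
  \begin{itemize}
    \item Let $\chi'_n$ be $\chi_n \land \psi_n$ if this sentence is in $\Gamma$, and $\chi_n \land \neg\psi_n$ otherwise.
    \item If $\psi_n$ has the form $\forall x\, \delta$, let $\chi_{n+1} := \chi'_n \land (\delta\subst{x}{c} \to \forall x\, \delta)$, where $c$ is the first constant not occurring in $\chi'_n$. Otherwise let $\chi_{n+1} := \chi'_n$.
  \end{itemize}
  We set $w(\Gamma, \varphi) := \{\psi_n \mid \chi_n \land \psi_n \in \Gamma\}$. The two cases we need are $w(\varphi) := w(\Gamma_\varphi, \varphi)$ and $r(\varphi) := w(\Gref, \varphi)$, where
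  \begin{align*}
    \Gamma_\varphi &:= \{\chi \mid |\chi| \leq |\varphi|\}, \\
    \Gref &:= \{\chi \mid \chi \land \rho \text{ is grounded for every reflection sentence } \rho\}.
  \end{align*}
\end{definition}

Observe that $\QSi \nvdash \varphi$ if and only if $\neg\varphi \in \Gref$.

\begin{lemma}[World existence]
\label{lem:worlds}
  \hfill
  \begin{enumerate}
    \item If $\varphi$ is grounded, then $w(\varphi)$ is a grounded world containing $\varphi$, and $\Diamond\psi \in w(\varphi)$ implies $|\psi| < |\varphi|$. \label{world:plain}
    \item If $\varphi \in \Gref$, then $r(\varphi)$ is a reflexive grounded world containing $\varphi$.
    \item The binary relations $\psi \in w(\varphi)$ and $\psi \in r(\varphi)$ are primitive recursive in $\Pi^1_1$ relations. \label{world:complexity}
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $\Gamma$ be $\Gamma_\varphi$ in case (i) and $\Gref$ in case (ii). In both cases $\varphi \in \Gamma$ and every member of $\Gamma$ is grounded. We claim that if $\chi \in \Gamma$ and $\psi$ is any sentence, then $\chi \land \psi \in \Gamma$ or $\chi \land \neg\psi \in \Gamma$. For $\Gamma_\varphi$ this is immediate from Lemma~\ref{rank:or}. For $\Gref$, if neither $\chi \land \psi \land \rho$ nor $\chi \land \neg\psi \land \rho'$ is grounded, then by the same lemma $\chi \land \rho \land \rho'$ is not grounded either. Adding a witness also keeps us inside $\Gamma$, by Lemma~\ref{rank:witness} and the absence of constants in reflection sentences.

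  Thus every $\chi_n$ is in $\Gamma$, and in particular is consistent. It follows that $w(\Gamma, \varphi)$ is the set of sentences implied in $\QGL$ by some $\chi_n$, and that it is a grounded world containing $\varphi$. In case (i), if $\Diamond\psi \in w(\varphi)$, then $\psi \prec \chi_n$ for some $n$, and so $|\psi| < |\chi_n| \leq |\varphi|$. In case (ii), a sentence $\Box\psi \land \neg\psi$ is inconsistent with a suitable reflection sentence, and so no $\chi_n$ implies it.

  Item (iii) follows from Definition~\ref{def:henkin} and Lemma~\ref{lem:complexity}, since $\Pi^1_1$ is closed under universal number quantifiers.
\end{proof}

Everything in this section is provable in second-order arithmetic, with ordinals represented by well-orderings of the natural numbers (see \cite{Simpson2009}).

\section{Arithmetical semantics}
\label{sec:semantics}

We now describe the provability reading and prove soundness. Throughout, $T$ is a c.e.\ theory that either extends $\PA$ in the first-order language of arithmetic, or extends full second-order arithmetic $\Ztwo$ in the second-order language. In both cases $T$ has induction for all formulas. We fix a primitive recursive presentation of the axioms of $T$ that extends the standard one for $\PA$ or $\Ztwo$. We write $\True$ for the set of sentences that hold in the standard model, and call $T$ \emph{sound} if $T \subseteq \True$.

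\begin{definition}
  An \emph{oracle} is a formula $X(n)$ whose only free variable is the number variable $n$. The theory $T^X$ extends $T$ with the axiom $X(\overline{n})$ for each $n$ that satisfies $X$, and the axiom $\neg X(\overline{n})$ for each $n$ that does not. We write $\Box$ for the natural provability predicate of $T^X$, in which the formula $X$ is used to recognize these axioms, and $\Diamond$ for its dual.\footnote{We identify formulas with their G\"odel numbers. Free number variables under a box stand for the corresponding numerals. Inside $T$, lowercase Greek letters range over modal sentences.}
\end{definition}

Proofs in $T^X$ are ordinary finite proofs, and the proof relation is primitive recursive in $X$. As usual, we arrange that provably every theorem has arbitrarily large proofs. If $T$ is sound, then so is $T^X$.

\begin{definition}
  A \emph{realization} $*$ assigns to each $k$-ary relation symbol a formula of the language of $T$ whose free variables are $k$ number variables. It is extended to all modal formulas by sending $c_n$ to $\overline{n}$, commuting with the connectives, letting the quantifiers range over numbers, and setting $(\Box\varphi)^* := \Box\varphi^*$. Given a theory $V$, we define
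  \begin{equation*}
    \QPL(V) := \{\varphi \mid \varphi \text{ is a sentence and } V \vdash \varphi^* \text{ for every realization } *\}.
  \end{equation*}
\end{definition}

The cases of interest are $V = T^X$, $V = \True$ and $V = T$. Since there are finitely many relation symbols, each map $\varphi \mapsto \varphi^*$ is primitive recursive, and we can use it inside $T$.

Let $A(\vec{n})$ be a formula without free set variables. We say that $A$ is \emph{persistent} if $T \vdash \forall\vec{n}\, (A(\vec{n}) \to \Box A(\vec{n}))$, and \emph{decided} if both $A$ and $\neg A$ are persistent. The following lemma is the relativization to $X$ of standard facts \cite{Boolos1993, HajekPudlak1993}.

\begin{lemma}
\label{lem:standard}
  \hfill
  \begin{enumerate}
    \item The oracle is decided. Relations that are primitive recursive in decided formulas are decided, and those that are $\Sigma^0_1$ in decided formulas are persistent.
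    \item (L\"ob's rule) If $V$ is $T$ or $T^X$ and $V \vdash \Box A \to A$, then $V \vdash A$.
    \item If $\QGL \vdash \varphi$, then $T \vdash \varphi^*$ for every realization $*$. \label{standard:QGL}
  \end{enumerate}
\end{lemma}
\begin{proof}
  The oracle is decided by the definition of $\Box$. The rest of (i) is formalized $\Sigma^0_1$-completeness, with the decided formulas treated as additional atomic formulas. In particular, $\Box$ itself is persistent. Hence the derivability conditions hold, also with free number variables, and (ii) and (iii) follow as usual.
\end{proof}

\begin{definition}
  The oracle $X$ is \emph{strong} if $T$ extends $\Ztwo$ and every $\Pi^1_1$ formula without free set variables is decided.
\end{definition}

For $n \geq 1$ the standard universal $\Pi^1_n$ formula is a strong oracle, because $\Ztwo$ verifies that every $\Pi^1_1$ formula reduces to it by a primitive recursive function. In this case $T^X$ amounts to $T$ together with all true $\Pi^1_n$ and $\Sigma^1_n$ sentences. \emph{From here until the end of Section~\ref{sec:ce} we assume that $X$ is strong.} Then ``$\varphi$ is grounded'', $|\varphi| \leq |\psi|$, $\varphi \in \Gref$, $\psi \in w(\varphi)$ and $\psi \in r(\varphi)$ are all decided, by Lemmas~\ref{lem:complexity} and~\ref{world:complexity}.

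We need a version of Lemma~\ref{standard:QGL} in which the $\QGL$-proof is quantified inside $T$.

\begin{lemma}
\label{lem:reflection}
  Fix a realization $*$. Given a sentence $\varphi$, let $R_\varphi$ be the sentence
  \begin{equation*}
    \varphi^* \to \forall\psi\, (\psi \prec \varphi \to \Diamond\psi^*).
  \end{equation*}
  Then $T \vdash R_\varphi$ for every $\varphi$, and $T \vdash \forall\varphi\, \Box R_\varphi$.
\end{lemma}
\begin{proof}
  Let $T_0$ be a finite axiomatization of $\ACA$ together with the comprehension axiom for $X$. The derivability conditions for $\Box$ use induction only for formulas arithmetical in $X$, so they are provable in $T_0$. Thus the proof of Lemma~\ref{standard:QGL} gives a primitive recursive function that turns any $\QGL$-proof of a sentence $\chi$ into a $T_0$-proof of $\chi^*$, and $\PRA$ verifies this. In particular, $T$ proves that for every $\psi \prec \varphi$ the sentence $\varphi^* \to \Diamond\psi^*$ is provable in $T_0$.

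  By a theorem of Kreisel and L\'evy \cite{KreiselLevy1968}, $\Ztwo$ proves uniform reflection for each of its finite subtheories. That is, for each formula $A(n)$,
  \begin{equation*}
    \Ztwo \vdash \forall n\, (\Box_{T_0} A(n) \to A(n)),
  \end{equation*}
  where $\Box_{T_0}$ is ordinary provability in $T_0$. The proof consists of cut elimination, a partial truth definition and an induction, and it depends primitive recursively on $A$, verifiably in $\PRA$. We obtain $R_\varphi$ by taking for $A(n)$ the formula ``if $\varphi^*$, then the sentence with code $n$ is consistent with $T^X$''. The resulting $T$-proof of $R_\varphi$ depends primitive recursively on $\varphi$, again verifiably, which gives the second claim.
\end{proof}

\begin{theorem}[Arithmetical soundness]
\label{thm:soundness}
  For every sentence $\varphi$ and realization $*$, the theory $T$ proves that $\varphi^*$ implies that $\varphi$ is grounded. If $T$ is sound, then $\QGLi \subseteq \QPL(T^X)$ and $\QSi \subseteq \QPL(\True)$.
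\end{theorem}
\begin{proof}
  Let $\Phi$ be the sentence saying that $\Box\neg\psi^*$ holds for every ungrounded $\psi$. We reason in $T$ and assume $\Box\Phi$. Given an ungrounded $\psi$, choose an ungrounded $\chi \prec \psi$. Both facts about $\chi$ are persistent. Hence $\Box\Phi$ gives $\Box\Box\neg\chi^*$, and $\Box R_\psi$ gives $\Box(\psi^* \to \Diamond\chi^*)$. Together they yield $\Box\neg\psi^*$. We have shown $T \vdash \Box\Phi \to \Phi$, and so $T \vdash \Phi$ by L\"ob's rule.

  Now assume $\varphi^*$ in $T$. By $R_\varphi$ and $\Phi$, every $\psi \prec \varphi$ is grounded. Thus $\varphi$ is grounded.

  Suppose that $T$ is sound and that $\QGLi \vdash \varphi$. The statement that $\neg\varphi$ is not grounded is true and persistent, so $T^X$ proves it. Hence $T^X \vdash \varphi^*$. The last inclusion follows because $T^X$ is sound, which also makes every realization of a reflection sentence true.
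\end{proof}

\section{Arithmetical completeness}
\label{sec:completeness}

We fix a sentence $\varphi$ and look for a realization that satisfies it. The construction has two versions, one for each of Solovay's theorems. They differ in a decided hypothesis $K$ and in the starting world, which we denote by $w(0)$, assuming that $0$ is not the code of a sentence.
\begin{itemize}
  \item In the \emph{plain} version, $K$ says that $\varphi$ is grounded, and $w(0) := w(\varphi)$.
  \item In the \emph{reflexive} version, $K$ says that $\varphi \in \Gref$, and $w(0) := r(\varphi)$.
\end{itemize}
In both versions $T + K$ proves that $w(0)$ is a grounded world containing $\varphi$.

\begin{definition}
\label{def:h}
  Using the diagonal lemma, we define a function $h$ and a formula $\Lambda$ simultaneously. Let $h(0) := 0$. We say that $h$ \emph{moves at} $s$ if $s$ is a $T^X$-proof of $\neg\Lambda(\psi)$ for some sentence $\psi$ with $\Diamond\psi \in w(h(s))$. In that case
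  \begin{equation*}
    h(s+1) := \psi \land \bigwedge \{\chi \land \Box\chi \mid \chi \leq s \text{ and } \Box\chi \in w(h(s))\},
  \end{equation*}
  where $\chi \leq s$ refers to the code of $\chi$. Otherwise $h(s+1) := h(s)$. The formula $\Lambda(\psi)$ says that there is an $s$ such that $\psi \in w(h(s))$ and $h$ moves at no $t \geq s$. Finally, $M$ is the sentence saying that $h$ moves at some stage.
\end{definition}

The function $h$ is primitive recursive in decided relations, whether or not $K$ holds. Therefore it is provably total, its graph and the relation ``$h$ moves at $s$'' are decided, and $M$ is persistent. Since $K$ is persistent, whatever is provable in $T + K$ may also be used under a box when we reason in $T + K$.

\begin{lemma}
\label{lem:h}
  The following are provable in $T + K$.
  \begin{enumerate}
    \item Every $w(h(s))$ is a grounded world. If $h$ moves at $s$, then $h(s+1)$ is grounded, $\Diamond h(s+1) \in w(h(s))$ and $h(s+1) \in w(h(s+1))$. \label{h:step}
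    \item If $h$ moves at $s$ and at $t > s$, then $|h(t+1)| < |h(s+1)|$. Hence $h$ moves only finitely often, and $\Lambda$ defines a world. \label{h:limit}
    \item If $\chi \leq s$, $\Box\chi \in w(h(s))$, and $h$ moves at some $t \geq s$, then $\Lambda(\chi)$. \label{h:box}
    \item If $h$ moves at $s$, then $\Box(h \text{ moves at some } t > s)$. \label{h:again}
  \end{enumerate}
\end{lemma}
\begin{proof}
  \hfill
  \begin{enumerate}
    \item We use induction on $s$. Suppose that $w(h(s))$ is a grounded world and that $h$ moves at $s$. Since
    \begin{equation*}
      \QGL \vdash \Diamond\psi \land \bigwedge_i \Box\chi_i \to \Diamond\Big(\psi \land \bigwedge_i (\chi_i \land \Box\chi_i)\Big),
    \end{equation*}
    the sentence $\Diamond h(s+1)$ is in $w(h(s))$, and so it is grounded. Then $h(s+1)$ is grounded too, because $h(s+1) \prec \Diamond h(s+1)$. Now apply Lemma~\ref{world:plain}.
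    \item By (i) and Lemma~\ref{world:plain}, every move after the first one lowers the rank of the value of $h$. There is no infinite descending sequence of ordinals.
    \item By induction on $t \geq s$ we have $\Box\chi \in w(h(t))$, and also $\chi \in w(h(t))$ if $h$ has moved at some stage in $[s, t)$. Indeed, every such move has $\chi \land \Box\chi$ as a conjunct of the new value.
    \item The number $s$ is a proof of $\neg\Lambda(\psi)$ for some $\psi \in w(h(s+1))$. Thus $\Box\neg\Lambda(\psi)$ and $\Box(\psi \in w(h(s+1)))$, and the claim follows from the definition of $\Lambda$. \qedhere
  \end{enumerate}
\end{proof}

As in Solovay's proof, the function does not move in the standard model.

\begin{lemma}
\label{lem:still}
  If $T$ is sound and $K$ is true, then $M$ is false.
\end{lemma}
\begin{proof}
  Otherwise $h$ has a last move by Lemma~\ref{h:limit}. By Lemma~\ref{h:again}, the sound theory $T^X$ then proves that there is a later one.
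\end{proof}

The next step is to show that $\Lambda$ commutes with the box. Let $P$ be the sentence $K \land \Box M$ in the plain version, and the sentence $K$ in the reflexive version. In both cases $P$ is persistent.

\begin{lemma}
\label{lem:box}
  $T + P \vdash \forall\chi\, (\Lambda(\Box\chi) \leftrightarrow \Box\Lambda(\chi))$.
\end{lemma}
\begin{proof}
  We reason in $T + P$. Given $\chi$, choose $s \geq \chi$ such that $h$ moves at no $t \geq s$. Then $\Lambda$ defines the world $w(h(s))$.

  Assume $\Box\Lambda(\chi)$. Using Lemma~\ref{h:limit} under the box we get $\Box\neg\Lambda(\neg\chi)$, so $\neg\Lambda(\neg\chi)$ has a proof $t \geq s$. As $h$ does not move at $t$, we have $\Diamond\neg\chi \notin w(h(s))$. Hence $\Lambda(\Box\chi)$.

  Assume now $\Lambda(\Box\chi)$, that is, $\Box\chi \in w(h(s))$. This is a decided fact, so Lemma~\ref{h:box} under the box gives
  \begin{equation}
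  \label{eq:later}
    \Box(h \text{ moves at some } t \geq s \to \Lambda(\chi)).
  \end{equation}
  The behavior of $h$ below $s$ is decided too. We distinguish three cases. If $h$ moves at all, then Lemma~\ref{h:again} applied to its last move gives $\Box(h \text{ moves at some } t \geq s)$. If $h$ never moves and we are in the plain version, then $\Box M$ gives the same conclusion. If $h$ never moves and we are in the reflexive version, then $w(h(s)) = w(0)$ is reflexive, so $\chi \in w(h(s))$ and hence $\Box(h \text{ moves at no } t \geq s \to \Lambda(\chi))$. In each case \eqref{eq:later} yields $\Box\Lambda(\chi)$.
\end{proof}

We read the realization off the limit world, letting the number $n$ play the role of the constant $c_n$. We write $c_{\vec{n}}$ for the tuple $c_{n_1}, \hdots, c_{n_k}$.

\begin{definition}
  The realization $\circ$ sends each relation symbol $S$ to the formula $S^\circ(\vec{n}) := \Lambda(S(c_{\vec{n}}))$.
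\end{definition}

\begin{lemma}[Truth lemma]
\label{lem:truth}
  For every modal formula $\psi(\vec{x})$,
  \begin{equation*}
    T + P \vdash \forall\vec{n}\, \big(\psi^\circ(\vec{n}) \leftrightarrow \Lambda(\psi(c_{\vec{n}}))\big).
  \end{equation*}
  In particular, $T + P + \neg M \vdash \varphi^\circ$.
\end{lemma}
\begin{proof}
  We use external induction on $\psi$. The atomic case is the definition of $\circ$. The cases of $\bot$, $\to$ and $\forall$ hold because $\Lambda$ defines a world. For the box, the induction hypothesis for $\psi$ and the persistence of $P$ give
  \begin{equation*}
    T + P \vdash \Box\forall\vec{n}\, \big(\psi^\circ(\vec{n}) \leftrightarrow \Lambda(\psi(c_{\vec{n}}))\big).
  \end{equation*}
  Thus $T + P$ proves that, for all $\vec{n}$, $\Box\psi^\circ(\vec{n})$ is equivalent to $\Box\Lambda(\psi(c_{\vec{n}}))$. By Lemma~\ref{lem:box}, the latter is equivalent to $\Lambda(\Box\psi(c_{\vec{n}}))$. For the last claim, note that if $h$ never moves, then $\Lambda$ defines $w(0)$, which contains $\varphi$.
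\end{proof}

In the plain version, L\"ob's rule removes the extra hypothesis $\Box M$.

\begin{lemma}
\label{lem:lob}
  Consider the plain version, and let $V$ be $T$ or $T^X$. If $V \vdash \neg\varphi^\circ$, then $V \vdash K \to M$.
\end{lemma}
\begin{proof}
  We reason in $V$ and assume $\Box(K \to M)$ and $K$. Since $K$ is persistent we get $\Box M$, and so $P$ holds. Lemma~\ref{lem:truth} and $\neg\varphi^\circ$ then give $M$. Thus $V \vdash \Box(K \to M) \to (K \to M)$, and L\"ob's rule applies.
\end{proof}

Both of Solovay's theorems now follow.

\begin{theorem}[Arithmetical completeness]
\label{thm:completeness}
  Let $T$ be a sound c.e.\ extension of $\Ztwo$ and let $X$ be a strong oracle. Then
  \begin{equation*}
    \QPL(T^X) = \QGLi \quad\text{and}\quad \QPL(\True) = \QSi.
  \end{equation*}
\end{theorem}
\begin{proof}
  The inclusions from right to left are Theorem~\ref{thm:soundness}.

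  Suppose that $\QGLi \nvdash \psi$, and apply the plain version to $\varphi := \neg\psi$. Then $K$ is true, so $K \to M$ is false by Lemma~\ref{lem:still}. The sound theory $T^X$ does not prove it, and hence $T^X \nvdash \psi^\circ$ by Lemma~\ref{lem:lob}.

  Suppose that $\QSi \nvdash \psi$, and apply the reflexive version to $\varphi := \neg\psi$. Then $P$ is true and $M$ is false, so $\psi^\circ$ is false by Lemma~\ref{lem:truth}.
\end{proof}

\section{Computable enumerability}
\label{sec:ce}

We turn to the principles that $T$ can verify without consulting the oracle. The definition of $\QPL(T)$ is $\Pi^0_2$, just like that of the quantified provability logic of $\PA$. We show that its quantifier over realizations can be dropped, because the realization $\circ$ is a worst case. The reason is that $h$ cannot move as long as any realization of $\varphi$ holds. The soundness of $T$ is not needed in this section.

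\begin{lemma}
\label{lem:worst}
  Consider the plain version of the construction for $\varphi$. For every realization $*$ we have $T \vdash \varphi^* \to K \land \neg M$.
\end{lemma}
\begin{proof}
  Let $\Phi$ be the sentence
  \begin{equation*}
    K \to \forall s\, \forall\psi\, \big(h \text{ moves at } s \land |h(s+1)| \leq |\psi| \to \Box\neg\psi^*\big).
  \end{equation*}
  We prove $\Phi$ by L\"ob's rule. Reason in $T$ and assume $\Box\Phi$. Suppose that $K$ holds, that $h$ moves at $s$, and that $|h(s+1)| \leq |\psi|$. These three facts are persistent, so they are available under the box. So are $\Phi$, the sentence $R_\psi$ of Lemma~\ref{lem:reflection}, and, by Lemma~\ref{h:again}, the existence of a move at some $t > s$.

  Under the box we argue as follows. By Lemma~\ref{h:limit} we have $|h(t+1)| < |\psi|$, so Lemma~\ref{rank:below} gives $\chi \prec \psi$ with $|h(t+1)| \leq |\chi|$. Then $\Box\neg\chi^*$ by $\Phi$, and hence $\neg\psi^*$ by $R_\psi$. Outside the box, this establishes $\Box\neg\psi^*$. Therefore $T \vdash \Box\Phi \to \Phi$, and $T \vdash \Phi$.

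  Now assume $\varphi^*$ in $T$. Theorem~\ref{thm:soundness} gives $K$. Suppose that $h$ moves, and let $s$ be the first stage at which it does. Then $\Diamond h(s+1) \in w(\varphi)$ by Lemma~\ref{h:step}, and so $|h(s+1)| < |\varphi|$. Choose $\psi \prec \varphi$ with $|h(s+1)| \leq |\psi|$. We get $\Box\neg\psi^*$ from $\Phi$ and $\Diamond\psi^*$ from $R_\varphi$, a contradiction.
\end{proof}

\begin{theorem}[Enumerability]
\label{thm:ce}
  Let $T$ be a c.e.\ extension of $\Ztwo$ and let $X$ be a strong oracle. From each sentence $\psi$ one can compute a realization $\circ$ such that
  \begin{equation*}
    \psi \in \QPL(T) \iff T \vdash \psi^\circ.
  \end{equation*}
  In particular, $\QPL(T)$ is computably enumerable.
\end{theorem}
\begin{proof}
  Let $\circ$ be given by the plain version of the construction for $\varphi := \neg\psi$. The formulas defining $\circ$ can be written down effectively from $\psi$. The implication from left to right is trivial. If $T \vdash \psi^\circ$, then $T \vdash K \to M$ by Lemma~\ref{lem:lob}, and so $T \vdash \psi^*$ for every realization $*$ by Lemma~\ref{lem:worst}.
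\end{proof}

\begin{remark}
  Let $X$ be the universal $\Pi^1_1$ formula. Then $\QGLi$ is the union of the c.e.\ logics $\QPL(T)$, as $T$ ranges over the sound c.e.\ extensions of $\Ztwo$. Each of them is contained in $\QGLi$ by Theorem~\ref{thm:completeness}. Conversely, if $\QGLi \vdash \psi$, then we may add to $\Ztwo$ the true axiom that $\neg\psi$ is not grounded and apply Theorem~\ref{thm:soundness}.
\end{remark}

\section{Weaker oracles}

Finally, we show that the oracle cannot be weakened by much. In this section $T$ is any sound theory as in Section~\ref{sec:semantics}, possibly first-order, and $X$ is any oracle. We assume that the signature contains unary symbols $\Zero$, $W$, $G_0$, $G_1$, a binary symbol $\Succ$, and ternary symbols $\Add$, $\Mul$.

Like Artemov and Vardanyan, we describe arithmetic in the modal language, and like Visser and de Jonge \cite{VisserDeJonge2006} we do without Tennenbaum's theorem. Let $\eta$ be the conjunction of the universal closures of
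\begin{gather*}
  \Box\Zero(y) \to \Add(x, y, x) \land \Mul(x, y, y), \\
  \Box\Succ(y, y') \land \Add(x, y, z) \land \Box\Succ(z, z') \to \Add(x, y', z'), \\
  \Box\Succ(y, y') \land \Mul(x, y, z) \land \Add(z, x, z') \to \Mul(x, y', z').
\end{gather*}
By the formalized MRDP theorem \cite{HajekPudlak1993}, each $\Sigma^0_1$ formula $D(\vec{x})$ can be effectively rewritten as a $\PA$-equivalent formula built with $\land$ and $\exists$ from formulas $x = 0$, $y = x + 1$, $x + y = z$ and $x \cdot y = z$. Replacing these by $\Box\Zero(x)$, $\Box\Succ(x, y)$, $\Add(x, y, z)$ and $\Mul(x, y, z)$ gives a modal formula $\widehat{D}(\vec{x})$.

\begin{definition}
  Given a $\Sigma^0_1$ formula $E(x, y)$, let $\beta$ be the conjunction of the sentences $\exists x\, \Box\Zero(x)$, $\forall x\, \exists y\, \Box\Succ(x, y)$, $\Diamond\top \to \eta$, and
  \begin{equation*}
    \forall x\, \big(W(x) \to \Diamond\top \land \forall y\, (\widehat{E}(x, y) \to \Diamond W(y))\big).
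  \end{equation*}
  We set $\gamma_E := \Diamond\top \land \beta \land \Box\beta$.

  Given a realization $*$, we define a partial function $d$ by searching through $T^X$-proofs. Let $d(0)$ be the first $a$ for which a proof of $\Zero^*(a)$ is found, and let $d(k+1)$ be the first $a$ for which a proof of $\Succ^*(d(k), a)$ is found.
\end{definition}

The function $d$ is partial computable in $X$, so its graph is persistent. The next lemma says that $W$ behaves like the well-founded part of $E$, to the extent that ill-foundedness is persistent.

\begin{lemma}
\label{lem:coding}
  Let $E(x, y)$ be a $\Sigma^0_1$ formula and let $*$ be a realization.
  \begin{enumerate}
    \item The theory $T + \beta^* + \Diamond\top$ proves that $d$ is total. For each $\Sigma^0_1$ formula $D$, it also proves $\forall\vec{k}\, (D(\vec{k}) \to \widehat{D}^*(d(\vec{k})))$. \label{coding:hom}
    \item If $B(k)$ is persistent and $T \vdash \forall k\, \big(B(k) \to \exists l\, (E(k, l) \land B(l))\big)$, then
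    \begin{equation*}
      T + \gamma_E^* \vdash \forall k\, (B(k) \to \neg W^*(d(k))).
    \end{equation*}
    \label{coding:lob}
    \item There is a realization $\dagger$ such that $\gamma_E^\dagger$ is true, each $\widehat{D}^\dagger$ defines the same relation as $D$, and $W^\dagger(k)$ is true whenever no infinite $E$-path starts at $k$. \label{coding:standard}
  \end{enumerate}
\end{lemma}
\begin{proof}
  \hfill
  \begin{enumerate}
    \item Totality follows by induction from the first two conjuncts of $\beta^*$. By construction we have $\Box\Zero^*(d(0))$ and $\Box\Succ^*(d(k), d(k+1))$, where the values of $d$ are computed outside the box. Using $\eta^*$, induction on $l$ gives $\Add^*(d(k), d(l), d(k+l))$ and then $\Mul^*(d(k), d(l), d(k \cdot l))$. Thus $d$ is a homomorphism, and it preserves formulas built with $\land$ and $\exists$.

    \item Let $\Phi$ be the sentence
    \begin{equation*}
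      \beta^* \land \Box\beta^* \to \forall k\, \forall a\, (B(k) \land d(k) = a \to \neg W^*(a)).
    \end{equation*}
    Reason in $T$ and assume $\Box\Phi$, $\beta^*$, $\Box\beta^*$, $B(k)$ and $W^*(d(k))$. The last conjunct of $\beta^*$ gives $\Diamond\top$, so (i) applies. Choose $l$ with $E(k, l)$ and $B(l)$, and let $a := d(l)$. Then $\widehat{E}^*(d(k), a)$, and hence $\Diamond W^*(a)$. On the other hand, we have $\Box(\beta^* \land \Box\beta^* \land B(l) \land d(l) = a)$, so $\Box\Phi$ gives $\Box\neg W^*(a)$. This contradiction shows $T \vdash \Box\Phi \to \Phi$, and so $T \vdash \Phi$.

    \item Realize $\Zero$, $\Succ$, $\Add$ and $\Mul$ by their intended meanings. Then $T + \Diamond\top$ proves that $\Box\Zero^\dagger$ and $\Box\Succ^\dagger$ are equivalent to $\Zero^\dagger$ and $\Succ^\dagger$. Hence it proves $\eta^\dagger$ and each equivalence $\widehat{D}^\dagger \leftrightarrow D$. By the diagonal lemma, choose $W^\dagger$ such that
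    \begin{equation*}
      T \vdash \forall k\, \big(W^\dagger(k) \leftrightarrow \Diamond\top \land \forall l\, (E(k, l) \to \Diamond W^\dagger(l))\big).
    \end{equation*}
    Then $T \vdash \beta^\dagger$, so $\gamma_E^\dagger$ is true. The last claim follows by induction on the well-founded part of $E$, because every true sentence is consistent with $T^X$. \qedhere
  \end{enumerate}
\end{proof}

Our first application shows that a $\Pi^1_1$ oracle is optimal for Theorem~\ref{thm:completeness} up to one Turing jump.

\begin{theorem}
\label{thm:optimal}
  The logic $\QGLi$ is $\Sigma^1_1$-complete. If $T$ is sound and $\QGLi \subseteq \QPL(T^X)$, then every $\Sigma^1_1$ set is c.e.\ in the set defined by $X$.
\end{theorem}
\begin{proof}
  The logic is $\Sigma^1_1$ by definition. Let $E$ be the immediate successor relation on the disjoint union of all primitive recursive trees. By Kleene's normal form theorem, the set $I$ of points at which an infinite $E$-path starts is $\Sigma^1_1$-complete. Let $D_k(x)$ be the formula $x = \overline{k}$, and let
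  \begin{equation*}
    \varphi_k := \gamma_E \land \forall x\, (\widehat{D}_k(x) \to W(x)).
  \end{equation*}

  Consider first $\Ztwo$ with a strong oracle. If $k \in I$, then this fact is provable from the oracle. By Lemmas~\ref{coding:hom} and~\ref{coding:lob}, with $B$ defining $I$, so is every $\neg\varphi_k^*$. If $k \notin I$, then $\varphi_k^\dagger$ is true by Lemma~\ref{coding:standard}. Hence, by Theorem~\ref{thm:completeness}, $k \in I$ if and only if $\QGLi \vdash \neg\varphi_k$.

  Now let $T$ and $X$ be as in the statement, and let $\dagger$ be the realization that Lemma~\ref{coding:standard} provides for them. If $k \in I$, then $T^X \vdash \neg\varphi_k^\dagger$ by the assumption. If $k \notin I$, then $\varphi_k^\dagger$ is true. Thus $I = \{k \mid T^X \vdash \neg\varphi_k^\dagger\}$, which is c.e.\ in $X$.
\end{proof}

This leaves open whether the arithmetical truth oracles have some other axiomatizable logic. The second application shows that they do not. For $n = 0$ and $T = \PA$ it is Vardanyan's theorem.

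\begin{theorem}[Vardanyan's theorem for $n$-provability]
\label{thm:vardanyan}
  Let $T$ be sound, let $n \geq 0$, and let $X$ be the standard truth definition for $\Pi^0_n$ sentences. Then $\QPL(T)$ is $\Pi^0_2$-complete.
\end{theorem}
\begin{proof}
  The set is $\Pi^0_2$ by definition. Over $\PA$, the $\Sigma^0_{n+1}$ relations are exactly those that are $\Sigma^0_1$ in $X$, and so they are persistent.

  A \emph{node} is a pair $\pair{F}{m}$, where $m$ is a number and $F$ is a finite set of prenex sentences of complexity at most $\Sigma^0_{n+1}$ with bounded matrices. Let $E$ relate the node $\pair{F}{m}$ to the node $\pair{F'}{m+1}$ when:
  \begin{itemize}
    \item all bounded sentences in $F$ are true, and $F \subseteq F'$;
    \item for each sentence $\exists x\, A(x)$ in $F$, some $A(\overline{a})$ is in $F'$; and
    \item for each sentence $\forall x\, A(x)$ in $F$, all of $A(\overline{0}), \hdots, A(\overline{m})$ are in $F'$.
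  \end{itemize}
  Every sentence that occurs along an infinite $E$-path is true, by induction on its number of unbounded quantifiers. Let $B(k)$ say that $k$ is a node whose sentences are all true. This formula is $\Sigma^0_{n+1}$ in $\PA$, and it satisfies the hypothesis of Lemma~\ref{coding:lob}.

  Let $C_e$ be the $e$-th c.e.\ set, and let $f_x$ be the $x$-th partial function computable in $X$. We reduce the $\Pi^0_2$-complete set $\{e \mid C_e = \mathbb{N}\}$ to $\QPL(T)$. For $i \in \{0, 1\}$, let $H_{e,i}(x)$ be a prenex $\Sigma^0_{n+1}$ formula expressing
  \begin{equation*}
    \{0, \hdots, x\} \subseteq C_e \quad\text{and}\quad f_x(x) = i.
  \end{equation*}
  Let $D_{e,i}(x, y)$ be a $\Sigma^0_1$ formula saying that $y$ is the node $\pair{\{H_{e,i}(\overline{x})\}}{0}$. Define $\varphi_e$ as
  \begin{equation*}
    \gamma_E \land \forall x\, (\Box G_0(x) \lor \Box G_1(x)) \land \bigwedge_{i < 2} \forall x\, \forall y\, \big(\Box G_i(x) \land \widehat{D}_{e,i}(x, y) \to W(y)\big).
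  \end{equation*}

  Suppose that $C_e = \mathbb{N}$, and let $*$ be any realization. Let $g$ be an index of the following procedure with oracle $X$: on input $k$, compute $a := d(k)$, search for a $T^X$-proof of $G_0^*(a)$ or of $G_1^*(a)$, and output the subscript of the first one found. Since $g$ is a standard number, $T$ proves $\{0, \hdots, g\} \subseteq C_e$. Now reason in $T + \varphi_e^*$. The procedure halts on input $g$ with some output $i$, and then both $H_{e,i}(g)$ and $\Box G_i^*(a)$ hold, where $a = d(g)$. The node $l$ with $D_{e,i}(g, l)$ therefore satisfies $B(l)$. By Lemma~\ref{coding:hom} and the last conjunct of $\varphi_e^*$ we have $W^*(d(l))$, which contradicts Lemma~\ref{coding:lob}. Hence $T \vdash \neg\varphi_e^*$.

  Suppose instead that $C_e \neq \mathbb{N}$. Then $H_{e,0}$ and $H_{e,1}$ define disjoint finite sets. Take the realization $\dagger$ of Lemma~\ref{coding:standard}, let $G_0^\dagger$ be a quantifier-free definition of the finite set defined by $H_{e,1}$, and let $G_1^\dagger$ be its negation. Clearly $\forall x\, (\Box G_0^\dagger(x) \lor \Box G_1^\dagger(x))$ is true. If $\Box G_i^\dagger(k)$ is true, then $H_{e,i}(k)$ is false. In that case no infinite $E$-path starts at the node $l$ with $D_{e,i}(k, l)$, and so $W^\dagger(l)$ is true. Thus $\varphi_e^\dagger$ is true, and $T \nvdash \neg\varphi_e^\dagger$.

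  We have shown that $C_e = \mathbb{N}$ if and only if $\neg\varphi_e \in \QPL(T)$.
\end{proof}

In particular, for the single theory $T = \Ztwo$, the logic $\QPL(T)$ is $\Pi^0_2$-complete when $X$ is $\Pi^0_n$ truth and computably enumerable when $X$ is $\Pi^1_{n+1}$ truth, for every $n$.

\end{document}
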